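\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\bJ}{\mathbf{J}}
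\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Gopakumar--Vafa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Gopakumar--Vafa conjecture asserts that the BPS numbers of a closed symplectic $6$--manifold are integers, and that each Calabi--Yau class has only finitely many non-zero ones.
It is a theorem of Ionel and Parker (integrality) and of Doan, Ionel, and Walpuski (finiteness).
This article gives a short proof of both assertions.
An integral identity of Zhang takes the place of geometric measure theory, and the wall-crossing analysis is reduced to finding the roots of a quadratic polynomial.
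\end{abstract}

\tableofcontents

\section{Introduction}

A computation in $M$--theory led Gopakumar and Vafa \cite{GV98} to expect that the Gromov--Witten invariants $\GW_{A,g}\in\Q$ of a closed symplectic $6$--manifold $(X,\omega)$ are governed by counts $\BPS_{A,g}$ of BPS states, through the identity
\begin{equation}
  \label{Eq_GV}
  \sum_{A\in\Gamma}\sum_{g=0}^\infty \GW_{A,g}\, t^{2g-2}q^A
  =
  \sum_{A\in\Gamma}\sum_{g=0}^\infty \BPS_{A,g}
  \sum_{k=1}^\infty \frac1k \bigl(2\sin(kt/2)\bigr)^{2g-2}q^{kA}.
\end{equation}
Here $\Gamma$ is the set of $A\in H_2(X,\Z)$ with $c_1(A)=0$ and $\omega(A)>0$.
(A non-zero class with $\omega(A)\leq 0$ contains no pseudo-holomorphic curves, and all of its invariants are zero.)
The identity can be solved uniquely for the numbers $\BPS_{A,g}$, and in symplectic geometry it serves as their definition.

\begin{conjecture}[\cite{GV98,BP01}]
  \label{Conj_GV}
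  The following are true for all $(X,\omega)$ as above and all $A\in\Gamma$:
  \begin{description}
  \item[(integrality)] Each of the numbers $\BPS_{A,g}$ is an integer.
  \item[(finiteness)] Only finitely many of them are non-zero.
  \end{description}
\end{conjecture}

\begin{remark}
  Integrality is due to Ionel and Parker \cite{IP18}.
  Finiteness is due to Doan and Walpuski \cite{DW23} for primitive classes, and to Doan, Ionel, and Walpuski \cite{DIW21} in general.
  Zhang \cite{Zha26a,Zha26b} has recently made it effective for primitive classes.
\end{remark}

This article gives a new proof of the main theorem of \cite{DIW21}, integrality included.

\begin{theorem}
  \label{Thm_GV}
  Both parts of Conjecture~\ref{Conj_GV} are true.
\end{theorem}

The plan is that of Ionel and Parker, which was inspired by Taubes \cite{Tau96}.
One cuts the moduli space into \emph{clusters}, each concentrated near an embedded curve $C$, and deforms the almost complex structure near $C$ until the contribution can be computed.
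The deformation changes the contribution by a sign and by clusters near proper multiples of $C$, and these are handled by induction.
Three difficulties have to be overcome.

The first is that finiteness involves all genera at once, whereas Gromov's compactness theorem needs a genus bound.
In \cite{DIW21} this is resolved with the compactness and regularity theory of semi-calibrated currents.
Zhang \cite{Zha26a} has since shown that the genus of a simple curve is bounded in terms of its area.
The bound comes from an identity for the integral over $C\times C$ of a positive $4$--form.
Section~\ref{Sec_Form} reproduces Zhang's argument in the embedded case, which is all that is needed.
No novelty is claimed for it.

The second difficulty is not removed by a genus bound.
If curves of larger genus in the class $[C]$ could accumulate at $C$, then each deformation could create new clusters in the same class, and the induction might never end.
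In \cite{DIW21} this is ruled out with Allard's regularity theorem and a blow-up argument.
Other approaches analyze ghost components directly \cite{Ion98,Zin09,DW23,ES22}.
Here it is ruled out by applying Fatou's lemma to Zhang's identity; see Section~\ref{Sec_Convergence}.

The third difficulty is wall-crossing.
In \cite[\S\S5--7]{IP18} and \cite[\S3.3]{DIW21} the curve $C$ is held fixed along a generic path of almost complex structures.
The moduli space over such a path is singular at each wall.
The wall-crossing formula is extracted from Kuranishi models over a generic two-parameter thickening of the path, and these require a non-degeneracy theorem for the second order term.
The observation made here is that the failure of the conjecture for a cluster, its \emph{defect}, depends only on the normal Cauchy--Riemann operator of $C$.
The non-linear terms of the equation can therefore be chosen at will.
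For a suitable choice its small solutions are the real roots of a quadratic polynomial, and the formula can be read off; see Section~\ref{Sec_Isotopy}.

No result of \cite{DIW21} is used.
Beyond the basic theory of pseudo-holomorphic maps, the proof takes three things from the literature:
transversality for simple maps (Proposition~\ref{Prop_Transversality}),
the additivity and deformation invariance of the virtual class (Section~\ref{Sec_GW}), and
the contribution of one model curve in each genus (Theorem~\ref{Thm_Local}).

\section{The genus of pseudo-holomorphic curves}
\label{Sec_Genus}

The following conventions are in force from now on.

\begin{situation}
  $(X,\omega)$ is a closed symplectic $6$--manifold.
  $\cJ$ is the space of smooth $\omega$--tame almost complex structures, with the $C^\infty$ topology.
  $\cK$ is the space of non-empty compact subsets of $X$, with the Hausdorff metric.
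  Stable maps are connected, non-constant, and unmarked.
  Simple maps and embedded curves have smooth, closed, connected domains.
\end{situation}

Fix an $\omega$--compatible $J_\bullet$.
The Cayley transform $J\mapsto (J+J_\bullet)^{-1}(J-J_\bullet)$ identifies $\cJ$ with the space of sections of a bundle of open balls \cite[\S1.1]{Aud94}.
Segments, convex sets, and patching by cut-off functions in $\cJ$ refer to this chart.

Gromov's compactness theorem \cite{Gro85,Hum97} is used in the following form.
If $J_n\to J$ in $\cJ$, then every sequence of stable $J_n$--holomorphic maps of fixed class and genus has a subsequence converging to a stable $J$--holomorphic map of the same class and arithmetic genus.
The images converge in $\cK$, and the reparametrized maps converge smoothly away from the nodes of the limit.

\subsection{Definitions and results}

\begin{definition}
  Let $C$ be an embedded $J$--holomorphic curve, $j=J|_{TC}$, and $N$ a complex complement of $TC$ in $TX|_C$.
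  Identify a neighborhood of $C$ with a neighborhood of the zero section of $N$ by an exponential map.
  \begin{enumerate}
  \item
    The \textbf{normal operator} $D_{C,J}\colon\Gamma(N)\to\Omega^{0,1}(C,N)$ is given by
    \begin{equation}
      \label{Eq_Normal}
      D_{C,J}\xi=\tfrac12\bigl(\nabla\xi+J\circ\nabla\xi\circ j+(\nabla_\xi J)\circ j\bigr)^N
    \end{equation}
    for a torsion-free connection $\nabla$ on $X$.
    It has index $2c_1([C])$.
    The curve is \textbf{unobstructed} if this operator is onto.
  \item
    A \textbf{tube} around $C$ is an open disc bundle $T\subset N$ whose closure lies in the above neighborhood.
  \item
    For any $J'\in\cJ$, a stable $J'$--holomorphic map into $\overline T$ represents $d[C]$ for some $d\geq1$, since it has positive area.
    If $d=1$, then it has just one non-constant component, and that component is simple.
    Its image is then called a \textbf{degree one curve} in $\overline T$.
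  \end{enumerate}
\end{definition}

\begin{definition}
  Suppose that $J\in\cJ$ admits no simple maps with $c_1<0$.
  It is \textbf{sparse} if the simple maps with $c_1=0$ have only countably many images.
  It is \textbf{regular} if these maps are unobstructed embeddings and their distinct images are disjoint.
\end{definition}

Unobstructed curves of index zero are isolated in a second countable moduli space.
Hence regular structures are sparse.

\begin{prop}[{Transversality; \cite{OZ09}, \cite[Lemmas 1.2 and 6.5, Appendix A]{IP18}}]
  \label{Prop_Transversality}
  \leavevmode
  \begin{enumerate}
  \item Every pair $(J,u)$ with $u$ a simple $J$--holomorphic map is a smooth limit of pairs $(J_n,u_n)$ with $u_n$ a $J_n$--holomorphic embedding of the same class and genus.
  \item The regular structures are dense in $\cJ$.
  \item Any two regular structures in a convex open set $\cV\subset\cJ$ are joined by a path of sparse structures in $\cV$.
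  \end{enumerate}
\end{prop}

These are the usual consequences of the Sard--Smale theorem, and the dimension count is as follows.
Over one of Floer's Banach spaces of smooth perturbations of a given structure or path, the simple maps form a separable Banach manifold, and the projection is Fredholm of index $2c_1$.
Having a double point or meeting a second curve is a condition of codimension two, and having a critical point is a condition of codimension four.
This gives (1).
The obstructed embeddings of index zero lie in countably many submanifolds of positive codimension \cite[Proposition 5.3]{IP18}.
This gives (2).
Over a generic path there are no simple maps of negative index, those of index zero are embedded, and only countably many of them are obstructed.
The remaining ones are isolated in their fibers.
This gives (3).

The rest of this section proves the next three results.

\begin{theorem}[{Zhang \cite[Theorems 1.1 and 1.3]{Zha26a}}]
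  \label{Thm_Genus}
  Every $J_0\in\cJ$ has a neighborhood $\cV$ and a constant $K>0$ such that, for $J\in\cV$, every simple $J$--holomorphic map of class $B$ has genus at most $K^2\omega(B)^2$.
\end{theorem}

\begin{definition}
  For $B\in H_2(X,\Z)$ let $\cZ_B(J)\subset\cK$ be the set of images of stable $J$--holomorphic maps of class $B$ and of arbitrary genus.
\end{definition}

\begin{prop}[Compactness]
  \label{Prop_Compact}
  If $J_n\to J$ and $S_n\in\cZ_B(J_n)$, then a subsequence of $(S_n)$ converges to an element of $\cZ_B(J)$.
  Thus $\cZ_B(J)$ is compact, and it is an open condition on $J$ that $\cZ_B(J)$ misses a given closed subset of $\cK$.
\end{prop}

\begin{prop}[No Ghosts]
  \label{Prop_NoGhosts}
  Let $C$ be an embedded $J$--holomorphic curve, and let $\cW$ be a $C^\infty$ neighborhood of $0\in\Gamma(N)$.
  There are a tube $T$ and a neighborhood $\cV$ of $J$ such that, for $J'\in\cV$, every degree one $J'$--holomorphic curve in $\overline T$ is the graph of a section in $\cW$.
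\end{prop}

Choosing $\cW$ by the implicit function theorem gives the following.

\begin{cor}
  \label{Cor_Thin}
  Let $C$ be an unobstructed embedded $J$--holomorphic curve of index zero.
  Every tube $T$ around $C$ of sufficiently small radius is \textbf{thin} in the following sense.
  For all $J'$ near $J$ there is exactly one degree one $J'$--holomorphic curve $C'$ in $\overline T$; it lies in $T$, is embedded and unobstructed, and depends continuously on $J'$ in the smooth topology.
  \qed
\end{cor}

\subsection{A taming form on the complement of the diagonal}
\label{Sec_Form}

Let $\Delta\subset X\times X$ be the diagonal.
The next lemma and its proof are taken from \cite[\S\S2--3]{Zha26a}, with tame structures in place of compatible ones.

\begin{lemma}
  \label{Lem_Form}
  For every $J_0\in\cJ$ there are $K>0$ and $2$--forms $\Omega_J$ on $(X\times X)\setminus\Delta$, defined for $J$ near $J_0$ and depending continuously on $J$ in $C^0_{\rm loc}$, such that:
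  \begin{enumerate}
  \item $\Omega_J$ tames $\bJ=J\oplus J$.
  \item If $C$ is an embedded $J$--holomorphic curve of genus $g$ and $a=\omega([C])$, then
    \begin{equation}
      \label{Eq_Identity}
      \int_{(C\times C)\setminus\Delta}\Omega_J^2=2(Ka-1)^2-2g.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a background metric and a compact neighborhood $U$ of $\Delta$ on which
  \[
    \xi(x,y)=\exp_x^{-1}(y)
  \]
  is a smooth section of $\pr_1^*TX$ vanishing only on $\Delta$.
  Give $TX$ the $J$--Hermitian metric with $|v|^2=\omega(v,Jv)$ and the unitary connection $\nabla=\nabla^{\rm LC}-\frac12J(\nabla^{\rm LC}J)$.
  The constants below are uniform for $J$ near $J_0$.

  Along $\Delta$ the derivative of $\xi$ is $(v_1,v_2)\mapsto v_2-v_1$, which is complex linear.
  Hence, on $U$,
  \begin{equation}
    \label{Eq_AlmostHolomorphic}
    |\nabla_{\bJ v}\xi-J\nabla_v\xi|\leq c\,|\xi|\,|v|.
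  \end{equation}
  On $U\setminus\Delta$ set $e=\xi/|\xi|$ and $\alpha=\langle\nabla e,Je\rangle$.
  Then $\nabla e=\alpha\, Je+\beta$, where $\beta$ is the component of $\nabla\xi/|\xi|$ orthogonal to $e$ and $Je$.
  Differentiating $\alpha$ gives
  \[
    \rd\alpha(v,w)=\langle F_\nabla(v,w)e,Je\rangle+2\langle J\beta(v),\beta(w)\rangle.
  \]
  By \eqref{Eq_AlmostHolomorphic}, $|\beta(\bJ v)-J\beta(v)|\leq c|v|$.
  Therefore
  \[
    \rd\alpha(v,\bJ v)\geq -c'|v|^2+2|\beta(v)|^2-2c|\beta(v)||v|\geq -c''|v|^2.
  \]
  Choose a cut-off function $\varphi$, supported in the interior of $U$ and equal to one near $\Delta$, and set
  \[
    \Omega_J=K\varpi+\rd\theta
    \quad\text{with}\quad
    \varpi=\pr_1^*\omega+\pr_2^*\omega
    \quad\text{and}\quad
    \theta=\frac{\varphi\alpha}{2\pi}.
  \]
  Since $\alpha$ is bounded on the support of $\rd\varphi$, assertion (1) holds for large $K$.

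  To prove (2), use polar coordinates $(x,\exp^C_x(rv))$, $|v|=1$, near the diagonal of $C\times C$.
  Adding $r=0$ compactifies $(C\times C)\setminus\Delta$ to a manifold whose boundary is the unit circle bundle of $TC$.
  The section $\xi/r$ extends smoothly to the boundary with value $v$, and so does $e$.
  Thus $\theta$ extends smoothly, and on the boundary $2\pi\theta$ is the connection form of a unitary connection on $TC$.
  Consequently, $\theta$ has integral one over each counterclockwise fiber, and $\rd\theta$ is pulled back from a form on $C$ with integral $-\deg TC=2g-2$.
  On the boundary $\varpi$ is the pullback of $2\omega$, and the boundary orientation makes the fibers run clockwise.
  Stokes' theorem applied to
  $\Omega_J^2=K^2\varpi^2+\rd\bigl(\theta\wedge(2K\varpi+\rd\theta)\bigr)$
  gives
  \[
    \int_{(C\times C)\setminus\Delta}\Omega_J^2=2K^2a^2-(4Ka+2g-2).
    \qedhere
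  \]
\end{proof}

The forms taming the complex structure of $\C^2$ are non-degenerate, and they form a convex set containing the standard form.
Therefore \emph{the integrand in \eqref{Eq_Identity} is positive}.

\begin{proof}[Proof of Theorem~\ref{Thm_Genus}]
  By Proposition~\ref{Prop_Transversality}\,(1) it suffices to consider embedded curves.
  For these, \eqref{Eq_Identity} gives $g<(Ka-1)^2\leq\max\{1,K^2a^2\}$.
\end{proof}

\subsection{Convergence of pseudo-holomorphic curves}
\label{Sec_Convergence}

\begin{proof}[Proof of Proposition~\ref{Prop_Compact}]
  Let $\cV$ and $K$ be as in Theorem~\ref{Thm_Genus} for $J$, and consider a stable map of class $B$ for a structure in $\cV$.
  Its non-constant components cover simple maps.
  List these as $v_1,\dots,v_r$, repeating each according to the covering degree, so that $\sum_i[v_i]=B$.
  The union of their images is connected.
  Their domains can therefore be joined along a tree, inserting a constant sphere wherever more than two branches have to meet.
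  The result is a stable map with the same image and class, whose genus is at most
  \[
    K^2\sum_i\omega([v_i])^2\leq K^2\omega(B)^2.
  \]
  Now apply Gromov's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_NoGhosts}]
  Otherwise there are $J_n\to J$ and simple $J_n$--holomorphic maps $u_n$ of class $[C]$, whose images lie in tubes shrinking to $C$ but are not graphs of sections in $\cW$.
  By Theorem~\ref{Thm_Genus} we may assume that they have a common genus $g$ and converge to a stable map $u$.
  This limit has degree one onto $C$, so it consists of a copy of $C$ and possibly some constant components.

  It suffices to show that $g\leq g(C)$.
  Indeed, the dual graph of $u$ is then a tree and all constant components are spheres.
  If there were any, then one of them would be a leaf, contrary to stability.
  So $u$ is the inclusion of $C$ and the convergence is smooth, which contradicts the choice of $u_n$.

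  To prove $g\leq g(C)$ we may, by Proposition~\ref{Prop_Transversality}\,(1), replace the $u_n$ by embeddings with images $C_n$, and pass to a subsequence again.
  Away from finitely many points, $C$ is a smooth limit of open subsets of $C_n$.
  Let $a=\omega([C])$.
  Since the integrand in \eqref{Eq_Identity} is positive, Fatou's lemma gives
  \[
    2(Ka-1)^2-2g(C)
    =\int_{(C\times C)\setminus\Delta}\Omega_J^2
    \leq\liminf_{n\to\infty}\int_{(C_n\times C_n)\setminus\Delta}\Omega_{J_n}^2
    =2(Ka-1)^2-2g.
    \qedhere
  \]
\end{proof}

\section{The proof of the conjecture}

A class $A\in\Gamma$ is fixed for the whole of this section.
It has infinite order, so there are only finitely many pairs $(k,B)$ with $k\geq1$ and $kB=A$.

\subsection{Gromov--Witten contributions}
\label{Sec_GW}

\begin{definition}
  For $J\in\cJ$ consider the compact metric space
  \[
    \cZ(J)=\bigcup_{kB=A}\cZ_B(J).
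  \]
  A \textbf{cluster} for $J$ is an open and closed subset $\cO\subset\cZ(J)$.
  The \textbf{level} of $S\in\cZ(J)$ is the largest $k$ such that $S\in\cZ_B(J)$ for some $B$ with $kB=A$.
  The level of a cluster is the largest level of its elements; the empty cluster has level zero.
\end{definition}

Unlike those of \cite{IP18,DIW21}, these clusters have no distinguished core.
In this respect they are closer to the formalism of \cite{Par23}.

Let $kB=A$.
The stable maps of class $B$ and genus $g$ with image in a cluster $\cO$ form an open and closed subset of their moduli space.
The degree of its virtual class is a number $\GW_{B,g}(\cO)\in\Q$ with the following properties; see \cite[Lemma 5.2.3, \S9.3]{Par16} and \cite[\S2]{IP18}.
\begin{description}
\item[(additivity)]
  $\GW_{B,g}(\cO)$ is additive under disjoint unions, and $\GW_{B,g}(\cZ(J))=\GW_{B,g}$.
\item[(invariance)]
  If $\cU\subset\cK$ is open and $\cZ(J_\tau)\cap\partial\cU=\emptyset$ along a smooth path $(J_\tau)$ in $\cJ$, then $\GW_{B,g}(\cZ(J_\tau)\cap\cU)$ is independent of $\tau$.
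\end{description}

Set $y=(2\sin(t/2))^2$, so that $\Q[[t^2]]=\Q[[y]]$.
With $\mu$ the M\"obius function, define
\[
  \BPS(\cO)=\sum_{kB=A}\frac{\mu(k)}{k}\sum_{g=0}^\infty\GW_{B,g}(\cO)\,(kt)^{2g-2}
  \in y^{-1}\Q[[y]].
\]
M\"obius inversion of \eqref{Eq_GV}, as in \cite[\S2]{BP01}, gives
\begin{equation}
  \label{Eq_Moebius}
  \BPS(\cZ(J))=\sum_{g=0}^\infty\BPS_{A,g}\,y^{g-1}.
\end{equation}

\begin{definition}
  The \textbf{defect} $\delta(\cO)$ of a cluster is the class of $\BPS(\cO)$ in the abelian group $y^{-1}\Q[[y]]\big/y^{-1}\Z[y]$.
\end{definition}

By \eqref{Eq_Moebius}, integrality and finiteness together say that $\delta(\cZ(J))=0$.
Theorem~\ref{Thm_GV} is therefore a special case of the following.

\begin{theorem}
  \label{Thm_Defect}
  For every $J\in\cJ$, every cluster has defect zero.
\end{theorem}

\subsection{Cluster formalism}

\begin{prop}[Cluster Existence]
  \label{Prop_Existence}
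  If $J$ is sparse, then every closed subset of $\cZ(J)$ has arbitrarily small neighborhoods which are clusters.
\end{prop}

\begin{proof}
  Since no simple map has $c_1<0$, every component of a stable map with $c_1=0$ has $c_1=0$.
  Hence $\cZ(J)$ is countable.
  Take a sublevel set of the distance to the given subset, at a small value which is not attained.
\end{proof}

\begin{prop}[Cluster Stability]
  \label{Prop_Stability}
  A cluster $\cO$ for $J$ has arbitrarily small open neighborhoods $\cU\subset\cK$ with the following property.
  For all $J'$ near $J$, the set $\cZ(J')\cap\cU$ is a cluster whose defect is $\delta(\cO)$ and whose level is at most that of $\cO$.
\end{prop}

\begin{proof}
  The sets $\cO$ and $\cZ(J)\setminus\cO$ are compact and disjoint, so $\cO$ has arbitrarily small open neighborhoods with $\cZ(J)\cap\overline\cU=\cO$.
  By Proposition~\ref{Prop_Compact}, for $J'$ in a convex neighborhood of $J$, no element of $\cZ(J')$ lies in $\partial\cU$, and no element of level greater than that of $\cO$ lies in $\overline\cU$.
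  Now use invariance.
\end{proof}

Theorem~\ref{Thm_Defect} is proved by induction on the level.
It is trivial for level zero, and the following is assumed until the end of the article.

\begin{situation}
  \label{Sit_Induction}
  An integer $m\geq1$ is given, and all clusters of level less than $m$, for all $J\in\cJ$, have defect zero.
  Tubes are taken around embedded curves $C$ with $m[C]=A$.
\end{situation}

If a stable map into such a tube $\overline T$ has class $d[C]$ and $kd[C]=A$, then $kd=m$.
Thus the degree one curves in $\overline T$ have level $m$, and all other elements of $\cZ(J)$ contained in $\overline T$ have smaller level.

\begin{definition}
  A tube $T$ is \textbf{isolating} for $J\in\cJ$ if every degree one $J$--holomorphic curve in $\overline T$ lies in $T$.
  A \textbf{$T$--cluster} is a cluster which contains all degree one curves in $\overline T$ and all of whose elements lie in $T$.
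\end{definition}

The compact subsets of $\overline T$ which meet $\partial T$ form a closed subset of $\cK$.
So by Proposition~\ref{Prop_Compact}, the set of $J$ for which $T$ is isolating is open.

\begin{prop}[Cluster Continuation]
  \label{Prop_Continuation}
  On this open set there is a unique locally constant function $J\mapsto\delta(T,J)$ such that $\delta(T,J)=\delta(\cO)$ whenever $\cO$ is a $T$--cluster for $J$.
\end{prop}

\begin{proof}
  Two $T$--clusters for the same $J$ differ by clusters of level less than $m$, so they have the same defect.
  This defines $\delta(T,J)$ on the set $\mathcal E$ of those $J$ which admit a $T$--cluster.

  Let $\cO$ be a $T$--cluster for $J$.
  Choose $\cU\subset\{S\in\cK:S\subset T\}$ as in Proposition~\ref{Prop_Stability}.
  The closed set $\{S\in\cK:S\subset\overline T\}\setminus\cU$ misses $\cZ_{[C]}(J)$, and hence misses $\cZ_{[C]}(J')$ for $J'$ near $J$.
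  So $\cZ(J')\cap\cU$ is a $T$--cluster with the same defect as $\cO$.
  Thus $\mathcal E$ is open and $\delta(T,\cdot)$ is locally constant on it.

  Let $\cV$ be a convex open set of structures for which $T$ is isolating.
  By Proposition~\ref{Prop_Existence}, $\mathcal E$ contains all sparse structures in $\cV$.
  By Proposition~\ref{Prop_Transversality}\,(3), $\delta(T,\cdot)$ is constant on the regular structures in $\cV$.
  These are dense, so it is constant on $\mathcal E\cap\cV$ and extends uniquely.
\end{proof}

Let $\cN$ be the space of pairs $(J,C)$ with $C$ an unobstructed embedded $J$--holomorphic curve and $m[C]=A$, equipped with the smooth topology.

\begin{prop}[Cluster Decomposition]
  \label{Prop_Decomposition}
  There is a locally constant function $(J,C)\mapsto\delta(J,C)$ on $\cN$ with the following property.
  If $T$ is isolating for $J$, and the degree one curves in $T$ are finitely many unobstructed embedded curves $C_1,\dots,C_r$, then
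  \[
    \delta(T,J)=\sum_{i=1}^r\delta(J,C_i).
  \]
\end{prop}

\begin{proof}
  In the stated situation choose thin tubes $T_i\subset T$ around the $C_i$.
  Let $J'$ be regular and close to $J$.
  By Proposition~\ref{Prop_Compact}, every degree one $J'$--holomorphic curve in $\overline T$ lies in one of the $T_i$.
  So these curves are exactly the $r$ distinct curves $C_i'$ from Corollary~\ref{Cor_Thin}.
  By Proposition~\ref{Prop_Existence} there are disjoint $T_i$--clusters $\cO_i\ni C_i'$.
  Their union is a $T$--cluster.
  Therefore
  \[
    \delta(T,J)=\sum_{i=1}^r\delta(T_i,J).
  \]
  The case $r=1$ shows that, for $(J,C)\in\cN$, all thin tubes $T$ around $C$ give the same value $\delta(T,J)$.
  Call it $\delta(J,C)$.
  The same case shows that $\delta(J',C')=\delta(T,J')=\delta(T,J)$ for $(J',C')$ near $(J,C)$.
\end{proof}

The main step of the induction is the following analogue of \cite[Theorem 7.1]{IP18}.

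\begin{theorem}[Cluster Isotopy]
  \label{Thm_Isotopy}
  If $(J_0,C),(J_1,C)\in\cN$ and $J_0=J_1$ on $TX|_C$, then $\delta(J_0,C)=\pm\delta(J_1,C)$.
\end{theorem}

\subsection{Proof of the isotopy theorem}
\label{Sec_Isotopy}

Fix $(J,C)\in\cN$.
Let $\cJ_C\subset\cJ$ be the convex set of structures which agree with $J$ on $TX|_C$.
Choose a Hermitian metric and a unitary connection on $N$, and let $\delbar$ be the associated Cauchy--Riemann operator.
Let $\cD$ be the affine space of operators $\delbar+E$, where $E\colon N\to\Lambda^{0,1}T^*C\otimes N$ is a smooth real linear bundle map.
They are Fredholm of index zero as operators $W^{1,4}\to L^4$.
By the similarity principle \cite[\S2.3]{MS12}, a non-zero element of the kernel of such an operator, or of its adjoint, has only finitely many zeros.

Semilinear equations on $N$ can be realized by almost complex structures, by a version of Gromov's graph construction \cite{Gro85}.
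Let $F\colon N\to\Lambda^{0,1}T^*C\otimes N$ be a smooth fiber-preserving map.
The connection splits $T_\nu N$ into $T_zC\oplus N_z$ for $\nu\in N_z$.
Set
\[
  J_F(v,w)=\bigl(jv,\;iw+2iF(\nu)v\bigr).
\]
This is an almost complex structure on $N$, it is standard on the fibers, and the projection to $C$ is holomorphic.
The graph of a section $\xi$ is $J_F$--holomorphic if and only if
\[
  \delbar\xi+F(\xi)=0,
\]
and its normal operator is then the linearization of this equation at $\xi$.

If $F$ vanishes on the zero section, then $J_F=J$ along $C$, so $J_F$ is tame on a closed tube.
The same tube works for small perturbations of $F$.
Patching with $J$ by a fixed cut-off function gives elements of $\cJ$, again called $J_F$.
They depend continuously on $F$, agree with the model on a fixed smaller tube, and belong to $\cJ_C$ whenever $F$ vanishes on the zero section.

By \eqref{Eq_Normal}, the map $\cJ_C\to\cD$, $J'\mapsto D_{C,J'}$, is affine.
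It is onto, as one sees by taking $F$ linear.
Its fibers are convex, so for invertible $D\in\cD$ Proposition~\ref{Prop_Decomposition} allows the definition
\[
  \delta(D)=\delta(J',C)\quad\text{for any }J'\in\cJ_C\text{ with }D_{C,J'}=D.
\]
For the same reason, \emph{$\delta$ is constant on every segment of invertible operators in $\cD$}.

The next result rests on the cancellation of curves created in pairs, as does \cite[Lemma 7.3]{IP18}.
Here the pair is written down explicitly.

\begin{prop}[Wall-crossing]
  \label{Prop_Wall}
  Let $D\in\cD$ have $\ker D=\R s$ and $\ker D^*=\R\eta$, and let $E$ be a bundle map with $\langle Es,\eta\rangle_{L^2}\neq0$.
  For small $\eps>0$ the operators $D\pm\eps E$ are invertible, and
  \[
    \delta(D+\eps E)=-\delta(D-\eps E).
  \]
\end{prop}

\begin{proof}
  The Lyapunov--Schmidt reduction of $D+\eps E$ to a map $\ker D\to\operatorname{coker}D$ is the scalar $\eps\langle Es,\eta\rangle_{L^2}+O(\eps^2)$.
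  So the operator is invertible for small $\eps\neq0$, uniformly for $E$ in any segment on which the pairing does not vanish.
  Since the assertion is symmetric under $E\mapsto-E$, it suffices to prove it for a single $E$.
  Take
  \[
    E\xi=|s|^2\langle\xi,s\rangle\,\eta,
  \]
  where $\langle\cdot,\cdot\rangle$ is the pointwise real inner product.
  Then $\langle Es,\eta\rangle_{L^2}=\int_C|s|^4|\eta|^2>0$.

  For a real polynomial $p(x)=x^2+bx+c$ with small $b$ and $c$, set
  \[
    \cF_p(\xi)=D\xi+\bigl(\langle\xi,s\rangle^2+b\,|s|^2\langle\xi,s\rangle+c\,|s|^4\bigr)\eta.
  \]
  This is of the form $\delbar\xi+F(\xi)$.
  Let $J_p\in\cJ$ be the corresponding structure.
  For $x\in\R$,
  \begin{equation}
    \label{Eq_Roots}
    \cF_p(xs)=p(x)\,|s|^4\eta
    \quad\text{and}\quad
    \rd\cF_p(xs)=D+p'(x)E.
  \end{equation}
  Because $|s|^4\eta$ is not in the image of $D$, the map $(b,c,\xi)\mapsto\cF_p(\xi)$ is a submersion at the origin, and its zero set is a surface there.
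  By \eqref{Eq_Roots} the zero set contains the surface $\{(b,c,xs):p(x)=0\}$.
  Hence the two agree near the origin.

  Apply Proposition~\ref{Prop_NoGhosts} to $C$ and $J_{x^2}$.
  It gives a tube $T$ such that, for all small $b$ and $c$, the degree one $J_p$--holomorphic curves in $\overline T$ are precisely the graphs $C_x$ of $xs$, with $x$ a real root of $p$.
  They lie in $T$, and by \eqref{Eq_Roots} those coming from simple roots are unobstructed.
  By Proposition~\ref{Prop_Continuation}, $\delta(T,J_p)$ is independent of $p$.
  It is zero, because the empty set is a $T$--cluster when $p$ has no real roots.
  For $p(x)=x^2-\eps^2/4$, Proposition~\ref{Prop_Decomposition} therefore gives
  \[
    \delta(J_p,C_{\eps/2})+\delta(J_p,C_{-\eps/2})=0.
  \]
  Finally, translate $p$ until its root $\pm\eps/2$ arrives at $0$, so that $p$ becomes $x^2\pm\eps x$.
  The derivative at this root remains $\pm\eps$, so the translation defines a path in $\cN$.
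  It ends at the curve $C$ with a structure in $\cJ_C$ whose normal operator is $D\pm\eps E$.
  Thus $\delta(J_p,C_{\pm\eps/2})=\delta(D\pm\eps E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Isotopy}]
  Take $J=J_0$ above.
  Set $D_0=D_{C,J_0}$, $E=D_{C,J_1}-D_0$, and $D_\tau=D_0+\tau E$.
  Let $\mathcal Q$ be a separable Banach space of smooth bundle maps which is dense among all of them.
  The map
  \[
    \R\times\mathcal Q\times(W^{1,4}\setminus\{0\})\to L^4,
    \qquad
    (\tau,Q,s)\mapsto(D_\tau+Q)s
  \]
  is a submersion along its zero set.
  Indeed, its derivative has closed image.
  A non-zero $\eta$ annihilating the image would lie in $\ker(D_\tau+Q)^*$ and satisfy $\langle Q's,\eta\rangle_{L^2}=0$ for all $Q'\in\mathcal Q$.
  This forces $|s||\eta|=0$ everywhere, whereas $s$ and $\eta$ have finitely many zeros.

  By the Sard--Smale theorem there are arbitrarily small $Q$ for which $(\tau,s)\mapsto(D_\tau+Q)s$ is a submersion along its zero set.
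  Adding a small $Q$ changes neither $\delta(D_0)$ nor $\delta(D_1)$, so we may assume that $Q=0$.
  Then, whenever $D_\tau s=0$ with $s\neq0$, the cokernel of $D_\tau$ is spanned by $Es$.
  So Proposition~\ref{Prop_Wall} applies at every $\tau$ for which $D_\tau$ is not invertible.
  Such $\tau$ form a closed discrete set, so only finitely many lie in $[0,1]$.
  The defect changes sign at each of them and is constant in between.
\end{proof}

\subsection{The contribution of an elementary curve}

Let $\mathrm{hk}(\square)$ be the hook length of a box in the Young diagram of a partition $\lambda$.
For $h\geq0$ set
\[
  G_h(q,t)=\log\Bigl(1+\sum_{\lambda\neq\emptyset}q^{|\lambda|}\prod_{\square\in\lambda}\bigl(2\sin(\mathrm{hk}(\square)\,t/2)\bigr)^{2h-2}\Bigr).
\]
As in \cite{IP18,DIW21}, the only Gromov--Witten computation needed is the following one, which is local near the curve.

\begin{theorem}[{\cite[Corollary 7.3]{BP08}, \cite[Definition 3.1 and Proposition 3.3]{IP18}}]
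  \label{Thm_Local}
  Let $C$ be an embedded $J$--holomorphic curve of genus $h$ and index zero which is \textbf{elementary}; that is:
  \begin{enumerate}
  \item There is a splitting $N=L\oplus L$ in which $D_{C,J}=D'\oplus D'$.
  \item The pullback of $D'$ by every stable map to $C$ is injective.
  \item Every stable map into some fixed tube around $C$ has image $C$.
  \end{enumerate}
  Then the stable maps of degree $d$ and genus $g$ onto $C$ contribute to $\GW_{d[C],g}$ the coefficient of $q^dt^{2g-2}$ in $G_h$.
\end{theorem}

\begin{lemma}[{\cite[Proposition 3.4]{IP18}}]
  \label{Lem_Local}
  There are functions $P_{h,d}(t)$ belonging to $y^{-1}\Z[y]$ such that
  $G_h=\sum_{d,k\geq1}\frac1kP_{h,d}(kt)\,q^{kd}$.
\end{lemma}

\begin{proof}
  For $h=0$, the dual Cauchy identity for Schur functions gives the familiar formula $G_0=\sum_k\frac1k(2\sin(kt/2))^{-2}q^k$.
  For $h\geq1$ set $w=e^{it}$.
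  Since $(2\sin(nt/2))^2=2-w^n-w^{-n}$, the coefficients of the power series $\exp G_h$ in $q$ are symmetric elements of $\Z[w,w^{-1}]$.
  By induction on the power of $q$,
  \[
    \exp G_h=\prod_{d\geq1}\prod_{n\in\Z}(1-w^nq^d)^{-c_{d,n}}
  \]
  for unique integers $c_{d,n}=c_{d,-n}$, of which finitely many are non-zero for each $d$.
  Take logarithms, and set $P_{h,d}=\sum_nc_{d,n}w^n\in\Z[w+w^{-1}]=\Z[y]$.
\end{proof}

\begin{prop}
  \label{Prop_Elementary}
  For every $(J,C)\in\cN$ there is a $J_L\in\cJ_C$ with $(J_L,C)\in\cN$ and $\delta(J_L,C)=0$.
\end{prop}

\begin{proof}
  The operator used here is due to Lee and Parker \cite{Lee09,LP07}; cf.~\cite[Proposition 3.2]{IP18}.
  Choose a Hermitian holomorphic line bundle $L$ with $L^2\cong K_C$, and an area form $\sigma$ on $C$.
  Since $\deg N=2g(C)-2$, we can identify $N$ with $L\oplus L$ as a smooth complex bundle.
  Define an antilinear map $R\colon L\to\Lambda^{0,1}T^*C\otimes L$ by
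  \[
    \xi\cdot R\xi=|\xi|^2\sigma
    \quad\text{in}\quad
    \Lambda^{0,1}T^*C\otimes L^2=\Lambda^2T^*C\otimes\C.
  \]
  Set $D'=\delbar_L+R$, and let $J_L\in\cJ_C$ be the structure $J_F$ for the linear map $F$ with $\delbar+F=D'\oplus D'$.

  Let $\rho\colon\Sigma\to C$ be a non-constant holomorphic map from a closed connected Riemann surface, and let $\rho^*D'\xi=0$.
  Then $\xi^2$ defines a $(1,0)$--form on $\Sigma$ with $\rd(\xi^2)=-2|\xi|^2\rho^*\sigma$.
  By Stokes' theorem, $\xi=0$.
  On a constant component of a stable map to $C$, an element of the kernel is constant, and so it vanishes by connectedness.
  This proves condition (2) of Theorem~\ref{Thm_Local}, and shows that $C$ is unobstructed.

  A non-constant closed $J_F$--holomorphic curve in $N$ cannot lie in a fiber.
  It therefore consists of a map $\rho$ as above and an element of $\ker\rho^*(D'\oplus D')=0$.
  This proves condition (3).

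  Thus $C$ is elementary, and $\{C\}$ is a $T$--cluster for a thin tube $T$.
  By Theorem~\ref{Thm_Local}, Lemma~\ref{Lem_Local}, and M\"obius inversion, $\BPS(\{C\})=P_{g(C),m}\in y^{-1}\Z[y]$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Defect}]
  Assume Situation~\ref{Sit_Induction}.
  By Theorem~\ref{Thm_Isotopy} and Proposition~\ref{Prop_Elementary}, $\delta(J,C)=0$ for all $(J,C)\in\cN$.

  Let $\cO$ be a cluster of level at most $m$ for some $J$.
  By Propositions~\ref{Prop_Stability} and~\ref{Prop_Transversality}\,(2) we may assume that $J$ is regular.
  Every element of $\cZ(J)$ is then an unobstructed embedded curve $C$, and its level is the integer $k$ with $k[C]=A$.
  The elements of $\cO$ of level $m$ form a compact set by Proposition~\ref{Prop_Compact}, and a discrete set by Corollary~\ref{Cor_Thin}.
  So there are finitely many of them, say $C_1,\dots,C_r$.

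  Choose thin tubes $T_i$ around the $C_i$ and, by Proposition~\ref{Prop_Existence}, disjoint $T_i$--clusters $\cO_i\subset\cO$.
  The complement of their union in $\cO$ is a cluster of level less than $m$.
  Therefore
  \[
    \delta(\cO)=\sum_{i=1}^r\delta(\cO_i)=\sum_{i=1}^r\delta(J,C_i)=0.
  \]
  This completes the induction, and with it the proof of Theorem~\ref{Thm_GV}.
\end{proof}

\begin{remark}
  The constant $K$ of Theorem~\ref{Thm_Genus} is not controlled along the deformations of Section~\ref{Sec_Isotopy}.
  Like the proof in \cite{DIW21}, this one therefore gives no explicit genus beyond which $\BPS_{A,g}$ vanishes for a divisible class $A$.
\end{remark}

\begin{thebibliography}{DIW21}

\bibitem[Aud94]{Aud94}
M.~Audin. \emph{Symplectic and almost complex manifolds}.
Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser (1994), 41--74.

\bibitem[BP01]{BP01}
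J.~Bryan and R.~Pandharipande. \emph{BPS states of curves in Calabi--Yau $3$--folds}.
Geom. Topol. 5 (2001), 287--318.

\bibitem[BP08]{BP08}
J.~Bryan and R.~Pandharipande. \emph{The local Gromov--Witten theory of curves}.
J. Amer. Math. Soc. 21 (2008), 101--136.

\bibitem[DIW21]{DIW21}
A.~Doan, E.-N.~Ionel, and T.~Walpuski. \emph{The Gopakumar--Vafa finiteness conjecture}.
arXiv:2103.08221.

\bibitem[DW23]{DW23}
A.~Doan and T.~Walpuski. \emph{Counting embedded curves in symplectic $6$--manifolds}.
Comment. Math. Helv. 98 (2023), 693--769.

\bibitem[ES22]{ES22}
T.~Ekholm and V.~Shende. \emph{Ghost bubble censorship}.
arXiv:2212.05835.

\bibitem[GV98]{GV98}
R.~Gopakumar and C.~Vafa. \emph{M--theory and topological strings I, II}.
arXiv:hep-th/9809187 and arXiv:hep-th/9812127.

\bibitem[Gro85]{Gro85}
M.~Gromov. \emph{Pseudo holomorphic curves in symplectic manifolds}.
Invent. Math. 82 (1985), 307--347.

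\bibitem[Hum97]{Hum97}
C.~Hummel. \emph{Gromov's compactness theorem for pseudo-holomorphic curves}.
Progr. Math. 151, Birkh\"auser (1997).

\bibitem[Ion98]{Ion98}
E.-N.~Ionel. \emph{Genus $1$ enumerative invariants in $\mathbb P^n$ with fixed $j$ invariant}.
Duke Math. J. 94 (1998), 279--324.

\bibitem[IP18]{IP18}
E.-N.~Ionel and T.~H.~Parker. \emph{The Gopakumar--Vafa formula for symplectic manifolds}.
Ann. of Math. 187 (2018), 1--64.

\bibitem[Lee09]{Lee09}
J.~Lee. \emph{Holomorphic $2$--forms and vanishing theorems for Gromov--Witten invariants}.
Canad. Math. Bull. 52 (2009), 87--94.

\bibitem[LP07]{LP07}
J.~Lee and T.~H.~Parker. \emph{A structure theorem for the Gromov--Witten invariants of K\"ahler surfaces}.
J. Differential Geom. 77 (2007), 483--513.

\bibitem[MS12]{MS12}
D.~McDuff and D.~Salamon. \emph{$J$--holomorphic curves and symplectic topology}.
Second edition, Amer. Math. Soc. Colloq. Publ. 52 (2012).

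\bibitem[OZ09]{OZ09}
Y.-G.~Oh and K.~Zhu. \emph{Embedding property of $J$--holomorphic curves in Calabi--Yau manifolds for generic $J$}.
Asian J. Math. 13 (2009), 323--340.

\bibitem[Par16]{Par16}
J.~Pardon. \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}.
Geom. Topol. 20 (2016), 779--1034.

\bibitem[Par23]{Par23}
J.~Pardon. \emph{Universally counting curves in Calabi--Yau threefolds}.
arXiv:2308.02948.

\bibitem[Tau96]{Tau96}
C.~H.~Taubes. \emph{Counting pseudo-holomorphic submanifolds in dimension $4$}.
J. Differential Geom. 44 (1996), 818--893.

\bibitem[Zha26a]{Zha26a}
Z.~Zhang. \emph{Area bounds for the genus and total curvature of simple pseudoholomorphic curves}.
arXiv:2611.39204.

\bibitem[Zha26b]{Zha26b}
Z.~Zhang. \emph{Genus localization and geometric rigidity of pseudoholomorphic curves}.
arXiv:2612.09782.

\bibitem[Zin09]{Zin09}
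A.~Zinger. \emph{A sharp compactness theorem for genus-one pseudo-holomorphic maps}.
Geom. Topol. 13 (2009), 2427--2522.

\end{thebibliography}

\end{document}
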